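\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Power series on dilations of a curve]{A short proof of the Fridman--Ma theorems on the convergence of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~L.~Fridman and D.~Ma proved two theorems on formal power series $g(x,y)$ and $h(x)$ for which $g(s^\sigma x,s^\tau h(x))$ converges for all $s$ in a set of positive capacity. We give short self-contained proofs of both, under the original hypotheses. A change of the parameters $(s,x)$ turns $h$ into a monomial, and the convergence of $g$ is then one Cauchy estimate, whatever the signs of $\sigma$ and $\tau$. The convergence of $h$ comes from the implicit function theorem.
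\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a classical theorem of Hartogs, a formal power series that converges on every complex line through the origin is convergent. In two variables far fewer lines are needed.

P.~Lelong's theorem \cite{Le}. If $g(x,y)$ is a formal power series and $g(x,sx)$ converges for all slopes $s$ in a closed set of positive capacity, then $g$ converges.

The sets of lines on which a divergent series can converge were studied further by S.~S.~Abhyankar and T.~T.~Moh \cite{AM}, A.~Sathaye \cite{Sa}, and N.~Levenberg and R.~E.~Molzon \cite{LM}. T.~S.~Neelon \cite{Ne} treated polynomial families of curves and surfaces. B.~L.~Fridman and D.~Ma \cite{FM} replaced the lines by the inhomogeneous dilations $(s^\sigma x,s^\tau h(x))$ of an analytic curve $y=h(x)$. Their main result is Theorem~\ref{T1} below, and its companion, Theorem~\ref{T2}, gives the convergence of $h$ when $h$ is only assumed formal. Another non-linear family was later handled by Fridman, Ma and Neelon \cite{FMN} by a holomorphic extension argument.

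In this article we give simpler proofs of the two theorems of \cite{FM}. As in that paper, the first step is to show that $G(s,x)=g(s^\sigma x,s^\tau h(x))$ is holomorphic in both variables. This step goes back to Lelong; see also R.~P\'erez-Marco \cite{PM} and J.~Rib\'on \cite{Ri}. We claim no novelty for it, and prove it directly from the definition of capacity.

The main work is to pass from $G$ back to $g$. In \cite{FM} each quasi-homogeneous part of $g$ is expressed through a series in one variable, and these series are estimated uniformly. For $\sigma\tau>0$ this is done by a second use of Bernstein's inequality, on an auxiliary compact set. For $\sigma\tau\le0$ there is a separate argument, in which a root of $x^{|\tau|}h(x)^{|\sigma|}$ serves as a local coordinate. We also extract a root, but we use it to change $s$ together with $x$. After at most one shear $y\mapsto y+bx^k$, this turns $G$ into $g(s^\sigma t,bs^\tau t^k)$, in which different terms of $g$ give different monomials. Nothing is then left to estimate but the coefficients of one holomorphic function. For Theorem~\ref{T2}, the same shear allows the implicit function theorem to replace the Weierstrass preparation theorem and the Puiseux factorization used in \cite{FM}.

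One could also pass from $G$ to $g$ by quoting a general theorem of A.~M.~Gabrielov \cite{Ga} and of P.~M.~Eakin and G.~A.~Harris \cite{EH}: a formal series converges if its composition with a holomorphic map germ whose Jacobian is not identically zero converges (see \cite{BCR} for the history). That theorem contains the difficulty, and we do not use it. The idea of reducing a map to a monomial one is familiar from that subject, in particular from \cite{EH}. Our observation is that for dilations of a curve the reduction is given by one formula and needs no blowing up.

\section{On the convergence of the series $g$ and $h$}

Throughout, $g(x,y)=\sum a_{ij}x^iy^j$ belongs to the ring $\CC[[x,y]]$ of formal power series. We call $g$ convergent if $|a_{ij}|\le MC^{i+j}$ for some constants $M,C$, and similarly for series in one variable. The condition $g'_y\ne0$ says that $a_{ij}\ne 0$ for some $(i,j)$ with $j\ge1$.

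We define logarithmic capacity by potentials, as in \cite{FM}. Thus a closed subset $E$ of $\CC\setminus\{0\}$ has positive capacity when some compact set $K\subset E$ carries a probability measure $\mu$ with
\begin{equation}\label{cap}
\sup_{w\in\CC}\int_K\log\frac1{|s-w|}\,d\mu(s)<\infty .
\end{equation}
Nothing else from potential theory will be used.

Here are the two theorems of Fridman and Ma.

\begin{Theorem}\label{T1}
Let $(\sigma,\tau)\in\ZZ^2\setminus\{(0,0)\}$, $g\in\CC[[x,y]]$ and $h\in\CC[[x]]$, with $h\ne0$ and $h(0)=0$. Suppose that $g(s^\sigma x,s^\tau h(x))$ converges for every $s$ in a closed subset $E$ of $\CC\setminus\{0\}$ of positive capacity. If $h$ converges and is not a monomial $bx^k$ with $\sigma k=\tau$, then $g$ converges.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $(\sigma,\tau)\in\ZZ^2$, $g\in\CC[[x,y]]$ and $h\in\CC[[x]]$, with $h\ne0$ and $h(0)=0$. Suppose that $g(s^\sigma x,s^\tau h(x))$ converges for every $s$ in a closed subset $E$ of $\CC\setminus\{0\}$ of positive capacity. If $\sigma\tau>0$ and $g'_y\ne0$, then $h$ converges.
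\end{Theorem}

In \cite{FM} the monomials are excluded only when $\sigma\tau>0$. This is the same hypothesis, because $\sigma k=\tau$ with $k\ge1$ forces $\sigma\tau>0$.

Two lemmas serve both proofs. Write
$$G(s,x)=g(s^\sigma x,s^\tau h(x))=\sum_{p=0}^\infty u_p(s)x^p,$$
and let $m=\max(|\sigma|,|\tau|)$. Only the terms of $g$ with $i+j\le p$ contribute to $u_p$. Hence $P_p(s):=s^{mp}u_p(s)$ is a polynomial of degree at most $2mp$.

\begin{Lemma}\label{hol}
Under the hypotheses of either theorem there is a $C>0$ such that $|u_p(s)|\le C^p$ for $p\ge1$ and $1/2\le|s|\le2$. Consequently $G$ is holomorphic on $\{1/2<|s|<2,\ |x|<1/C\}$.
\end{Lemma}

\begin{proof}
Take $K$ and $\mu$ as in (\ref{cap}), and $R\ge2$ with $K\subset\{|s|\le R\}$. For $w\in\CC$ the function
$$\ell_w(s)=\log\frac{R+|w|}{|s-w|}$$
is nonnegative on $K$. There it is at most $\log3$ if $|w|\ge2R$, and at most $\log (3R)-\log|s-w|$ otherwise. So by (\ref{cap}), $\int_K\ell_w\,d\mu\le c$ with $c$ independent of $w$.

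By hypothesis the closed sets
$$K_n=\{s\in K: |P_p(s)|\le n^p\ \text{for all}\ p\ge1\},\qquad n=1,2,\dots,$$
cover $K$. Fix $n$ with $\delta:=\mu(K_n)>0$. Let $p\ge1$ with $P_p\ne0$, and let $w_1,\dots,w_d$ be the zeros of $P_p$, counted with multiplicity. For $|z|\le2$ and $s\in K_n$, comparing $P_p(z)$ with $P_p(s)$ factor by factor gives
$$\log|P_p(z)|\le p\log n+\ell_{w_1}(s)+\dots+\ell_{w_d}(s).$$
Average over $s\in K_n$ with respect to $\mu$. Since $\ell_w\ge0$ on $K$ and $d\le2mp$, we get $\log|P_p(z)|\le p(\log n+2mc/\delta)$. Thus $C=2^mne^{2mc/\delta}$ will do.
\end{proof}

\begin{Lemma}\label{shear}
It suffices to prove each theorem when the lowest nonzero term $bx^k$ of $h$ satisfies $\sigma k\ne\tau$.
\end{Lemma}

\begin{proof}
Suppose that $\sigma k=\tau$; then $\sigma\ne0$. The case $h=bx^k$ is excluded in Theorem~\ref{T1} and trivial in Theorem~\ref{T2}. Otherwise put
$$\tilde g(x,y)=g(x,y+bx^k),\qquad \tilde h(x)=h(x)-bx^k\ne0 .$$
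Since $b(s^\sigma x)^k=s^\tau bx^k$, the pair $(\tilde g,\tilde h)$ gives the same series $G$ as $(g,h)$. The substitution has a polynomial inverse, so it affects neither the convergence of $g$ or $h$ nor the condition $g'_y\ne0$. The order $l$ of $\tilde h$ exceeds $k$, and hence $\sigma l\ne\tau$.
\end{proof}

For the rest of this section $h=bx^k+\cdots$, with $b\ne0$ and $\sigma k\ne\tau$. The linear map
\begin{equation}\label{inj}
(i,j)\longmapsto(\sigma i+\tau j,\ i+kj)
\end{equation}
has determinant $\sigma k-\tau$, so it is injective.

\begin{proof}[Proof of Theorem~\ref{T1}]
The function $h(x)/(bx^k)$ is holomorphic near $0$ and equals $1$ at $0$. Since $\sigma k-\tau\ne0$, there is a function $v$, holomorphic near $0$, with
$$h(x)=bx^kv(x)^{\sigma k-\tau},\qquad v(0)=1 .$$
Then $t=xv(x)^\sigma$ is a local coordinate at $0$, and
\begin{equation}\label{key}
\bigl(sv(x)\bigr)^\sigma x=s^\sigma t,\qquad \bigl(sv(x)\bigr)^\tau h(x)=bs^\tau t^k .
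\end{equation}
Regard $x$ as a function of $t$, and put $F(s,t)=G(sv(x),x)$. By Lemma~\ref{hol}, for some $r>0$ the function $F$ is holomorphic near the compact set $\{|s|=1,\ |t|\le r\}$. Let $M$ be the maximum of $|F|$ on this set.

By (\ref{key}), the expansion of $F$ in powers of $t$ is
\begin{equation}\label{exp}
g(s^\sigma t,bs^\tau t^k)=\sum_{i,j}a_{ij}b^j\,s^{\sigma i+\tau j}\,t^{i+kj}.
\end{equation}
Indeed, let $g_N$ be the sum of the terms of $g$ of degree at most $N$. The holomorphic function $G(s,x)-g_N(s^\sigma x,s^\tau h(x))$ is divisible by $x^{N+1}$, so $F(s,t)=g_N(s^\sigma t,bs^\tau t^k)+O(t^{N+1})$ for every $N$.

Since (\ref{inj}) is injective, the monomials in (\ref{exp}) are all different. Each $a_{ij}b^j$ is therefore a Laurent coefficient of $F$, and the Cauchy estimate on the torus $|s|=1$, $|t|=r$ gives
$$|a_{ij}|\le M\,r^{-i}\,(|b|r^k)^{-j}.$$
Hence $g$ converges.
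\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Among the pairs $(i,j)$ with $j\ge1$ and $a_{ij}\ne0$ choose one, $(\alpha,\beta)$, for which $i+kj$ is least. Put $n=\alpha+k\beta$ and $q=\sigma\alpha+\tau\beta$. By Lemma~\ref{hol} and the Cauchy estimate on $|s|=1$, the coefficient of $s^q$ in $u_p$ has modulus at most $C^p$ for $p\ge1$. So the coefficient of $s^q$ in $G$, namely
$$\sum_{\sigma i+\tau j=q}a_{ij}x^ih(x)^j,$$
is a convergent series in $x$. The sum is finite because $\sigma\tau>0$. Discard the term with $j=0$, if there is one, divide by $x^n$, and write $h=x^kH$, where $H(0)=b$. We find that $\varphi(x):=Q(x,H(x))$ converges, where
$$Q(x,z)=\sum_{\sigma i+\tau j=q,\ j\ge1}a_{ij}\,x^{i+kj-n}z^j .$$

By the choice of $n$, $Q$ is a polynomial. By the injectivity of (\ref{inj}), $Q(0,z)=a_{\alpha\beta}z^\beta$, so $Q'_z(0,b)\ne0$. As $Q(0,b)=\varphi(0)$, the holomorphic implicit function theorem gives a convergent series $H_1$ with $H_1(0)=b$ and $Q(x,H_1)=\varphi$. In $\CC[[x]]$ we have
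$$0=Q(x,H)-Q(x,H_1)=(H-H_1)\bigl(Q'_z(0,b)+O(x)\bigr).$$
Hence $H=H_1$, and $h=x^kH_1$ converges.
\end{proof}

\section{Examples}

The first example illustrates the change of parameters. The other two, adapted from \cite[Section~3]{FM}, show where the proofs need the hypotheses.

\begin{Example}
Take ordinary dilations, $\sigma=\tau=1$, and $h(x)=x+x^2e^x$. Lemma~\ref{shear} replaces $g$ by $\tilde g(x,y)=g(x,y+x)$ and $h$ by $x^2e^x$. Then $v=e^x$ and $t=xe^x$, and substituting $se^x$ for $s$ turns $(sx,sx^2e^x)$ into $(st,st^2)$. The coefficient of $x^iy^j$ in $\tilde g$ is the coefficient of $s^{i+j}t^{i+2j}$ in $F$.
\end{Example}

\begin{Example}
If $h=bx^k$ and $\sigma k=\tau$, the shear leaves $\tilde h=0$, which has no lowest term. The conclusion of Theorem~\ref{T1} then fails: for a divergent $\psi\in\CC[[x]]$ the series $g=(y-bx^k)\psi(x)$ diverges, while $G=0$.
\end{Example}

\begin{Example}
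The condition $\sigma\tau>0$ in Theorem~\ref{T2} was used only to make the coefficient of $s^q$ a finite sum. Let $(\sigma,\tau)=(0,1)$, let $h=x+\cdots$ be divergent, and put $g=x^2y/h(x)$. Then $G=sx^2$, although both $g$ and $h$ diverge. Here the infinitely many terms of $g$ all contribute to the coefficient of $s$.
\end{Example}

\begin{thebibliography}{FMN}

\bibitem[AM]{AM} S.~S.~Abhyankar and T.~T.~Moh, \emph{A reduction theorem for divergent power series}, J. Reine Angew. Math. \textbf{241} (1970), 27--33.

\bibitem[BCR]{BCR} A.~Belotto da Silva, O.~Curmi and G.~Rond, \emph{A proof of A.~Gabrielov's rank theorem}, J. \'Ec. polytech. Math. \textbf{8} (2021), 1329--1396.

\bibitem[EH]{EH} P.~M.~Eakin and G.~A.~Harris, \emph{When $\Phi(f)$ convergent implies $f$ is convergent}, Math. Ann. \textbf{229} (1977), 201--210.

\bibitem[FM]{FM} B.~L.~Fridman and D.~Ma, \emph{Osgood--Hartogs-type properties of power series and smooth functions}, Pacific J. Math. \textbf{251} (2011), no.~1; arXiv:1005.0859.

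\bibitem[FMN]{FMN} B.~L.~Fridman, D.~Ma and T.~S.~Neelon, \emph{Nonlinear convergence sets of divergent power series}, arXiv:1104.1778.

\bibitem[Ga]{Ga} A.~M.~Gabrielov, \emph{Formal relations between analytic functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 1056--1088.

\bibitem[Le]{Le} P.~Lelong, \emph{On a problem of M.~A.~Zorn}, Proc. Amer. Math. Soc. \textbf{2} (1951), 11--19.

\bibitem[LM]{LM} N.~Levenberg and R.~E.~Molzon, \emph{Convergence sets of a formal power series}, Math. Z. \textbf{197} (1988), 411--420.

\bibitem[Ne]{Ne} T.~S.~Neelon, \emph{Restrictions of power series and functions to algebraic surfaces}, Analysis (Munich) \textbf{29} (2009), no.~1.

\bibitem[PM]{PM} R.~P\'erez-Marco, \emph{A note on holomorphic extensions}, arXiv:math/0009031.

\bibitem[Ri]{Ri} J.~Rib\'on, \emph{Holomorphic extensions of formal objects}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 657--680.

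\bibitem[Sa]{Sa} A.~Sathaye, \emph{Convergence sets of divergent power series}, J. Reine Angew. Math. \textbf{283/284} (1976), 86--98.

\end{thebibliography}
\end{document}
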